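# Open substacks preserving a moduli space: a short proof from the graph of the action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang proved that a smooth locally reductive stack has only finitely many open substacks with the same adequate moduli space, and classified them by the weights of their boundaries. We give a short proof of the full theorem. On a quotient chart, every such open meets every fibre of the closure of the graph of the action. A dimension count then gives finiteness, and the Smith normal form gives the weights.

## 1. Introduction

### 1.1. The theorem

Let $k$ be an algebraically closed field. Throughout, $\mathcal X$ is a locally reductive algebraic stack [AHH, Def. 2.5] of finite type over $k$ with separated diagonal, and $\pi:\mathcal X\to X$ is an adequate moduli space. All stacks and spaces are quasi-separated. An open substack $\mathcal U$ *preserves* $\pi$ if $\pi|_{\mathcal U}:\mathcal U\to X$ is an adequate moduli space. Its complement is then called *removable*.

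A *filtration* is a morphism $f:\Theta_K=[\mathbb A^1_K/\mathbb G_m]\to\mathcal X$, where $K\supseteq k$ is an algebraically closed field. Its *grading* is its restriction to $[0/\mathbb G_m]$, a point of $\operatorname{Grad}(\mathcal X)=\operatorname{Map}(B\mathbb G_m,\mathcal X)$. The letter $Z$ always denotes a connected component of $\operatorname{Grad}(\mathcal X)$. Put
$$A_Z=\{f(1): f\text{ is a filtration with grading in }Z\}\subseteq|\mathcal X|.$$
For a line bundle $L$, let $\operatorname{wt}f^*L$ be the weight of $\mathbb G_m$ on the fibre of $f^*L$ at $0$. It is additive in $L$. It depends only on the component $Z$ containing the grading of $f$, so we also write it $\operatorname{wt}_ZL$. We identify reduced closed substacks with their supports.

**Theorem.**

**(a)** *Let $\mathcal D\subseteq\mathcal X$ be a reduced effective Cartier divisor and $L=\mathcal O(\mathcal D)$. The following are equivalent:*

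- (i) *$\mathcal D$ is removable;*
- (ii) *$\mathcal X\setminus\mathcal D\to X$ is universally closed;*
- (iii) *$\mathcal D=\bigcup_{\operatorname{wt}_ZL<0}A_Z$.*

*If $\mathcal D$ is irreducible, they hold if and only if $\mathcal D=A_Z$ for some $Z$ with $\operatorname{wt}_ZL<0$.*

**(b)** *Suppose that $\mathcal X$ is smooth. There are only finitely many removable prime divisors $\mathcal D_1,\dots,\mathcal D_r$, and each $\mathcal D_i$ equals $A_Z$ for some $Z$ with $\operatorname{wt}_Z\mathcal O(\mathcal D_i)<0$.*

*For $\sigma\subseteq\{1,\dots,r\}$, put $\mathcal D_\sigma=\sum_{i\in\sigma}\mathcal D_i$. Call $\sigma$ admissible if for every $i\in\sigma$ there is a $Z$ with*
$$\mathcal D_i=A_Z\quad\text{and}\quad\operatorname{wt}_Z\mathcal O(\mathcal D_\sigma)<0.$$
*The admissible sets form a simplicial complex, and $\sigma\mapsto\mathcal X\setminus\mathcal D_\sigma$ is an order-reversing bijection from them to the open substacks preserving $\pi$. In particular, there are at most $2^r$ such opens.*

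Apart from the extra condition (ii), this is the Main Theorem of Wang and Zhang in its precise form [WZ, Thm. 4.10 and Cor. 4.11].

### 1.2. Earlier proofs

To my knowledge, [WZ] contains the only previous proof of the classification. It has four main steps.

1. Removability is shown to be equivalent to the vanishing of the direct images of all positive powers of the normal bundle of $\mathcal D$ (Thm. 2.6).
2. The Hilbert–Mumford criterion turns this into a weight condition on quotient charts (Thm. 3.9), which is then descended (Prop. 4.1).
3. The attracting loci, and then the sets $A_Z$, are shown to be closed and finite in number (Lemmas 3.3 and 4.7).
4. Smoothness of the stack of filtrations is used to show that each $A_Z$ is irreducible (proof of Cor. 4.11).

The finiteness assertion alone has other proofs. Zhang [Z] shows much more generally that a stack of finite type over a noetherian base has only finitely many universally closed open substacks. He stratifies an atlas so that the closures of points form flat families compatible with base change. His argument does not address the weights. For reductive group actions on normal complex varieties, finiteness of the maximal opens with a good quotient goes back to Białynicki-Birula [BB].

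### 1.3. What is new

The contribution is a simpler proof, in which one short lemma (Lemma 1) yields both the finiteness and the weights.

- The normal bundle criterion and the Hilbert–Mumford criterion are not used. The Smith normal form shows that a boundary point and a suitable interior point have a common limit under opposite cocharacters. The equation of $\mathcal D$ then determines the sign of the weight. This also gives the new equivalent condition (ii).
- Finiteness needs no count of attracting loci, no flat families and no stratification. The theorem on dimensions of fibres is enough.
- Smoothness of the stack of filtrations is replaced by the remark that a negative sum has a negative term.

Several ideas are borrowed. Applying universal closedness to a family of orbit closures is the idea of [Z]. Lemma 2 is classical, and familiar from proofs of Rosenlicht's theorem. The computation in Lemma 3 is the one behind Mumford's proof of the numerical criterion [MFK, Ch. 2, §1] and behind S-completeness [AHH, §3]. The routine arguments in §2, the closedness of $GC$ in Lemma 4, and Steps 1 and 2 of §5 are essentially as in [WZ]. No result of [WZ] or [Z] is assumed.

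## 2. Preliminaries

Besides textbook algebraic geometry, we use four foundational facts. All four are also used in [WZ].

**(F1) Adequate moduli spaces** [A2, Prop. 4.2.1, Thm. 4.3.1, Prop. 5.2.9, Thm. 5.3.1]. An adequate moduli space is a quasi-compact, quasi-separated, adequately affine morphism $\pi:\mathcal X\to X$ to an algebraic space with $\pi_*\mathcal O_{\mathcal X}=\mathcal O_X$. Adequate moduli spaces are universally closed and stable under flat base change. Adequately affine morphisms include affine morphisms and are stable under composition. A quasi-compact, quasi-separated, adequately affine morphism of algebraic spaces is affine.

**(F2) Charts** [AHH, Prop. 2.10]. For each closed point $x\in\mathcal X$ there is an affine étale neighbourhood $S\to X$ of $\pi(x)$ such that
$$\mathcal X_S:=\mathcal X\times_XS\cong[V/G],\qquad V\text{ affine},\quad G=\mathrm{GL}_n.$$
We call the smooth morphism $p:V\to\mathcal X$ a *chart*. Since $\mathcal X$ is quasi-compact and every point specializes to a closed point, finitely many charts cover $\mathcal X$.

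**(F3) Purity** [SP, Tag 0BCU]. The complement of a dense affine open in a noetherian affine scheme has pure codimension one.

**(F4) Maps from $\Theta_K$.** A morphism from $\Theta_K$ to an algebraic space factors through $\operatorname{Spec}K$ [A1, Thm. 6.6]. In particular, $\pi f$ is constant for every filtration $f$. So for any $S\to X$ and any point $y\in\mathcal X_S$ over $f(1)$, after enlarging $K$, the filtration $f$ lifts to a filtration of $\mathcal X_S$ sending $1$ to $y$.

On a chart, let $\lambda$ be a diagonal cocharacter of $G$, and let $v\in V(K)$ be such that $\lim_{t\to0}\lambda(t)v$ exists. The extended orbit map $\mathbb A^1_K\to V$ defines a filtration $f_{\lambda,v}$. Every filtration of $[V/G]$ has this form, because vector bundles on $\Theta_K$ are sums of line bundles (see [AHH, §2.4]).

**Signs.** The sections of a line bundle of weight $d$ on $\Theta_K$ are the polynomials $h$ with $h(ta)=t^dh(a)$. Therefore:

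> **(W)** If $d<0$, every section is zero. If some section vanishes at $0$ but not at $1$, then $d>0$.

Applying this to the canonical section of an effective Cartier divisor $\mathcal E$ gives
$$\operatorname{wt}_Z\mathcal O(\mathcal E)<0\ \Longrightarrow\ A_Z\subseteq\mathcal E.\tag{1}$$

## 3. The closure of the graph

In this section $K$ is any algebraically closed field, and $G=\mathrm{GL}_n$ acts on an affine $K$-scheme $V$ of finite type. Let $\Gamma\subseteq V\times V$ be the closure of the image $\Gamma^0$ of
$$G\times V\to V\times V,\qquad(g,v)\mapsto(v,gv).$$
For $v\in V(K)$, let $\Gamma_v\subseteq V$ be the fibre of the first projection $\Gamma\to V$.

**Lemma 1.** *Let $V\to S$ be an invariant morphism to an affine $K$-scheme. Let $W\subseteq V$ be a dense invariant open such that $[W/G]\to S$ is universally closed. Then $W$ meets $\Gamma_v$ for every $v\in V(K)$.*

*Proof.* The closed subscheme $V\times_SV$ of $V\times V$ contains $\Gamma^0$, hence $\Gamma$. So $\Gamma\cap(V\times W)$ is a closed subset of $V\times_SW$. It is stable under $G$ acting on the second factor, so it is the preimage of a closed subset of $V\times_S[W/G]$. Its projection to $V$ is therefore closed. This projection contains the dense set $W$, because $\Gamma$ contains the diagonal. Hence it is all of $V$. ∎

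The next two lemmas describe the general fibre of $\Gamma$ and an arbitrary point of $\Gamma$.

**Lemma 2.** *If $V$ is smooth, there is a dense open $V^\circ\subseteq V$ such that $Gv$ is dense in $\Gamma_v$ for every $v\in V^\circ(K)$.*

*Proof.* The irreducible components of $V$ are disjoint and $G$-stable, so we may assume that $V$ is irreducible. Then so is $\Gamma$. Put $d=\dim\Gamma-\dim V$. Since $\Gamma^0$ is constructible and dense, $\Gamma\setminus\Gamma^0$ lies in a closed set $B$ with $\dim B<\dim\Gamma$. For $v$ in a dense open of $V$, the fibre $B_v$ is empty or has dimension less than $d$. Every component of $\Gamma_v$ has dimension at least $d$. So $\Gamma_v\setminus B_v$, which lies in $Gv$, is dense in $\Gamma_v$. ∎

**Lemma 3.** *Let $(v,w)\in\Gamma(K)$. After replacing $v$ and $w$ by points of their respective orbits, there is a diagonal cocharacter $\lambda$ such that the limits*
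$$\lim_{t\to0}\lambda(t)v\qquad\text{and}\qquad\lim_{t\to0}\lambda(t)^{-1}w$$
*exist and are equal.*

*Proof.* Put $R=K[[z]]$. There are $\tilde v,\tilde w\in V(R)$, with values $v,w$ at $z=0$, and $g\in G(K((z)))$ such that $\tilde w=g\tilde v$. This is trivial if $(v,w)\in\Gamma^0$. Otherwise, take an irreducible curve through $(v,w)$ whose generic point lies in the constructible set $\Gamma^0$. Lift that point to $G\times V$ over a finite extension of the function field of the curve, and complete at a place over $(v,w)$.

By the Smith normal form, $g=h_2^{-1}\lambda(z)h_1$ with $h_1,h_2\in G(R)$ and $\lambda$ a diagonal cocharacter. Replacing $\tilde v$ by $h_1\tilde v$ and $\tilde w$ by $h_2\tilde w$, we get $\tilde w=\lambda(z)\tilde v$.

Choose homogeneous generators of the coordinate ring of $V$. They embed $V$ as a closed subscheme of an affine space on which $\lambda$ acts diagonally, with weights $e_j$. In coordinates, $\tilde w_j=z^{e_j}\tilde v_j$ with $\tilde v_j,\tilde w_j\in R$. Hence
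$$v_j=0\ \text{ if }e_j<0,\qquad w_j=0\ \text{ if }e_j>0,\qquad v_j=w_j\ \text{ if }e_j=0.$$
This says exactly that the two limits exist and agree. ∎

## 4. Proof of (a)

Let $\mathcal U=\mathcal X\setminus\mathcal D$, and let $s$ be the canonical section of $L$.

**(i) ⇒ (ii).** This is part of (F1).

**(ii) ⇒ (iii).** The inclusion $\supseteq$ is (1). For the other, represent a given point of $\mathcal D$ by $v\in V(K)$, where $V$ is a chart and $K$ is algebraically closed. The preimage $W$ of $\mathcal U$ in $V_K$ is dense, being the complement of a Cartier divisor. The morphism $[W/G]\to S_K$ is a base change of $\mathcal U\to X$, so it is universally closed.

By Lemma 1, there is $w\in W(K)$ with $(v,w)\in\Gamma$. After moving $v$ and $w$ in their orbits, Lemma 3 gives two filtrations
$$f=f_{\lambda,v}\qquad\text{and}\qquad f'=f_{\lambda^{-1},w}$$
with the same limit point $v_0$. Since $\mathcal D$ is closed and contains $f(1)$, it contains $f(0)=f'(0)$. It does not contain $f'(1)$. So $f'^*s$ vanishes at $0$ but not at $1$, and $\operatorname{wt}f'^*L>0$ by (W).

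The weights of $f^*L$ and $f'^*L$ are those of $\lambda$ and $\lambda^{-1}$ on the same line $L_{v_0}$. Hence $\operatorname{wt}f^*L<0$, and the given point $f(1)$ lies in an $A_Z$ with $\operatorname{wt}_ZL<0$.

**(iii) ⇒ (i).** The inclusion $\mathcal U\to\mathcal X$ is affine, so $\mathcal U\to X$ is adequately affine by (F1). It remains to show, for $S$ affine and étale over $X$, that every function on $\mathcal U_S$ extends to $\mathcal X_S$. An extension is unique because $s$ is a nonzerodivisor.

By quasi-compactness, we can write the function as $h/s^m$ with $h\in H^0(\mathcal X_S,L^m)$ and $m\ge0$ minimal. Suppose that $m>0$. By (iii) and (F4), every point of $\mathcal D_S$ is $f(1)$ for a filtration $f$ of $\mathcal X_S$ with $\operatorname{wt}f^*L^m<0$. By (W), $h$ vanishes at all these points. Since $\mathcal D_S$ is reduced, $s$ divides $h$. This contradicts minimality, so $m=0$.

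The last assertion of (a) needs one more lemma.

**Lemma 4.** *Each $A_Z$ is stable under specialization.*

*Proof.* Generizations lift along flat morphisms. So it suffices to show, for each chart $p:V\to\mathcal X$, that $p^{-1}(A_Z)$ is a union of closed sets. By (F4), any given point of $p^{-1}(A_Z)$ is represented by a translate of some $v\in V(K)$ for which a filtration $f_{\lambda,v}$ has its grading in $Z$.

The set $V^+_\lambda\subseteq V$ of points having a limit under $\lambda$ is closed: it is cut out by the coordinates of negative weight. It is stable under the parabolic subgroup
$$P=\{g\in G:\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}\text{ exists}\}.$$
Let $C$ be the connected component of $V_\lambda^+$ containing $v$. Since $P$ is connected, it preserves $C$. Since $G/P$ is complete, $GC$ is closed.

The gradings of the $f_{\lambda,c}$, for $c\in C$, define a morphism $C\to\operatorname{Grad}(\mathcal X)$. It lands in $Z$ because $C$ is connected. So the closed set $GC$ lies in $p^{-1}(A_Z)$ and contains the given point. ∎

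Now let $\mathcal D$ be irreducible. If (iii) holds, the generic point of $\mathcal D$ lies in some $A_Z\subseteq\mathcal D$ with $\operatorname{wt}_ZL<0$, and Lemma 4 gives $A_Z=\mathcal D$. Conversely, such an equality implies (iii) by (1). This proves (a). ∎

## 5. Proof of (b)

Now $\mathcal X$ is smooth. So its charts are smooth, and any sum of distinct prime divisors is a reduced effective Cartier divisor.

**Step 1. The reduced complement of a preserving open $\mathcal U$ is a sum of prime divisors.**

Restriction $H^0(\mathcal X,\mathcal O)\to H^0(\mathcal U,\mathcal O)$ is bijective, since both rings equal $H^0(X,\mathcal O)$. It therefore kills no nonzero idempotent, so $\mathcal U$ meets every connected component of $\mathcal X$. These components are irreducible, so $\mathcal U$ is dense.

In a chart, put $W=p^{-1}(\mathcal U)$. The composite $W\to[W/G]\to S$ is an affine morphism followed by an adequate moduli space, so it is affine by (F1). Thus $W$ is a dense affine open of $V$, and (F3) applies.

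**Step 2. If a reduced divisor $\mathcal D$ is removable, so is any sum $\mathcal D'$ of some of its components.**

Let $\mathcal U\subseteq\mathcal U'$ be the two complements. As in §4, $\mathcal U'\to X$ is adequately affine. Restriction of functions gives
$$\mathcal O_X\subseteq\pi_*\mathcal O_{\mathcal U'}\subseteq\pi_*\mathcal O_{\mathcal U}=\mathcal O_X,$$
so equality holds throughout.

**Step 3. There are finitely many removable prime divisors.**

Let $\mathcal U$ preserve $\pi$. In a chart, put $W=p^{-1}(\mathcal U)$, and take $v\in V^\circ(k)$ with $V^\circ$ as in Lemma 2. By Lemma 1, the open set $W$ meets $\Gamma_v$. It therefore meets the dense subset $Gv$, and so contains $v$. Hence $V^\circ\subseteq W$.

The sets $p(V^\circ)$, for a fixed cover by charts, thus form a dense open $\mathcal X^\circ$ contained in every preserving open. A removable prime divisor lies in the nowhere dense closed set $\mathcal X\setminus\mathcal X^\circ$. So it is one of the finitely many irreducible components of that set.

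**Step 4. The divisor $\mathcal D_\sigma$ is removable if and only if $\sigma$ is admissible.**

If $\sigma$ is admissible, then $\mathcal D_\sigma$ satisfies (iii) by (1), so it is removable.

Conversely, let $\mathcal D_\sigma$ be removable and let $i\in\sigma$. By (iii), the generic point of $\mathcal D_i$ lies in some $A_Z$ with
$$\sum_{j\in\sigma}\operatorname{wt}_Z\mathcal O(\mathcal D_j)=\operatorname{wt}_Z\mathcal O(\mathcal D_\sigma)<0.$$
Some term is negative, say the one with index $j$. Lemma 4 and (1) give
$$\mathcal D_i\subseteq A_Z\subseteq\mathcal D_j.$$
Hence $j=i$ and $\mathcal D_i=A_Z$. So $\sigma$ is admissible.

**Conclusion.** By Steps 1–3, every preserving open is $\mathcal X\setminus\mathcal D_\sigma$ for a unique $\sigma\subseteq\{1,\dots,r\}$, and this correspondence reverses inclusions. By Step 4, the sets $\sigma$ that occur are exactly the admissible ones. By Step 2, they form a simplicial complex. Finally, Step 4 for $\sigma=\{i\}$ gives the stated form of $\mathcal D_i$. This proves (b). ∎

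**Remark.** The proof never needs all the $A_Z$ to be closed, although [WZ] regards them as closed substacks. Their closedness can be recovered from the proof of Lemma 4 by the counting argument of [WZ]. In coordinates that diagonalize the diagonal torus, each $V_\lambda^+$ is the intersection of $V$ with a coordinate subspace. So only finitely many sets $GC$ occur, and each $p^{-1}(A_Z)$ is a finite union of closed sets.
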